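\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\1}{\mathds 1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\wh}{\widehat}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hHF}{h^{\mathrm{HF}}}
\newcommand{\EHF}{\mathcal E^{\mathrm{HF}}}
\newcommand{\ED}{E^{\mathrm{DMET}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Error estimates for Density Matrix Embedding Theory at arbitrary coupling and system size}
\author{Claude}
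\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article establishes error bounds for Density Matrix Embedding Theory (DMET) that hold at every interaction strength $U$, uniformly in the size of the system. For short-range Hamiltonians, we prove that (i) with a Hartree-Fock bath, the error on the energy of a fragment is at most the size of its boundary times $U^2$, up to logarithms of $U$, for metals as well as insulators, (ii) the energy per site of every self-consistent solution becomes exact as the fragments grow, and (iii) if the correlation energy is extensive, self-consistency forces the low-level gap to be exponentially small in the fragment diameter. For the half-filled Hubbard model in any dimension and fragments of side $\ell$, the error per site in (i) is $O(U^2\log^6(1/U)/\ell)$ at weak coupling and $O(1/(U\ell))$ at strong coupling. The proofs use no perturbation series, no spectral gap and no uniqueness of ground states.
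\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Computing the ground state of many interacting electrons is the basic task of electronic structure theory, and the cost of doing so exactly grows exponentially with the number of orbitals. Quantum embedding theories avoid this growth by treating only small fragments accurately, each in a simplified environment. They rest on the belief that the resulting error is a surface effect, and a small one.

We are concerned with density matrix embedding theory (DMET)~\cite{KC12,KC13,Wouters}. In this method, a Slater determinant for the whole system is used to attach a bath to each fragment. The interacting problem is solved on each fragment with its bath, and the energy is assembled from these solutions. In one-shot DMET the determinant comes from Hartree-Fock theory. In self-consistent DMET it is adjusted until the two levels of description have the same one-body density matrix on every fragment.

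The mathematical study of DMET was begun by Canc\`es, Faulstich, Kirsch, Letournel and Levitt~\cite{CFKLL}. For a fixed finite system with a gap, and under three further non-degeneracy assumptions, they construct a self-consistent solution at small coupling and show that its density matrix is exact to first order. Their argument does not control the admissible coupling or the error in terms of the sizes of the system and of the fragments. Later mathematical work deals with the choice of the bath~\cite{Negre,Ayral}. On the physics side, Zheng et al.~\cite{Zheng} argue heuristically that the energy error per site behaves like $a/\ell$ for fragments of side $\ell$, and they expect the bath to make $a$ small. Faulstich et al.~\cite{Faulstich} observe numerically that self-consistency can close the gap of the low-level Hamiltonian. To our knowledge, no error bound has been proved in the regime for which DMET was designed, where the interaction is fixed and the system is large and possibly gapless.

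The plan of the article is the following. Section~\ref{sec:formalism} recalls the method. Section~\ref{sec:main} contains our main results:
\begin{enumerate}
\item in Theorem~\ref{thm:main} and Corollary~\ref{cor:regimes}, we bound the error on the energy of each fragment by the number of its boundary sites times an explicit prefactor. For one-shot DMET, and up to logarithms, this prefactor is $U^2$ if the local density of states is bounded, and $U$ with no spectral assumption. The gain from weak coupling and the gain from large fragments therefore multiply;
\item in Proposition~\ref{prop:any}, we record an elementary surface bound, without a small prefactor, that holds for every bath and hence for every self-consistent solution;
\item in Theorem~\ref{thm:gap}, we show that a correlated system has no self-consistent solution with large fragments and a sizeable low-level gap.
\end{enumerate}
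Section~\ref{sec:examples} applies these results to the Hubbard model and shows that the powers of $U$ cannot be improved in general. Sections~\ref{sec:gs} and~\ref{sec:interior} present the two tools behind Theorem~\ref{thm:main}. The first is a set of second-order estimates valid for all ground states, even in the presence of a Fermi surface. The second is a subspace of the fragment, of codimension comparable to the boundary, whose state can be exchanged between the exact and impurity ground states at little cost. All proofs are gathered in Section~\ref{sec:proofs}, and Appendix~\ref{sec:notation} lists the notation.

Several ideas come from earlier work. Lapa~\cite{Lapa} used the ground-state inequality to bound occupation numbers to first order in $U$. Estimating cubic fermionic operators by their anticommutator is a device of Christiansen, Hainzl and Nam~\cite{CHN}, and our imaginary-time identity is a form of the pull-through formula of quantum field theory. Logarithmic energy shells go back to Wilson~\cite{Wilson}. Rigorous bath compression for impurity models is due to Bravyi and Gosset~\cite{BG}, and Krylov spaces within each shell are used by Jiang et al.~\cite{Jiang}. Here we apply such a decomposition to the interacting fragment, and not to a free bath. Proposition~\ref{prop:any} is a version of the classical local variational principle for ground states~\cite{BKR}, and one step in Theorem~\ref{thm:gap} is in the spirit of Bach's correlation estimate~\cite{Bach}.

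\section{The DMET formalism}\label{sec:formalism}

\subsection{The many-body problem and its fragments}

We use the real framework of~\cite{CFKLL}. The one-particle space is $\cH=\R^L$, with inner product $(\cdot,\cdot)$, norm $|\cdot|$ and canonical basis $(e_\kappa)$ indexed by the \emph{sites}. A subspace and its orthogonal projector are denoted by the same letter. We write $a\lesssim b$ if $a\le Cb$ for an \emph{absolute} constant $C$.

On the fermionic Fock space $\cF$, we set $\dG(M)=\sum M_{\kappa\lambda}a_\kappa^\dagger a_\lambda$ and $\wh N=\dG(1)$. The Hamiltonian is
\[
\wh H=\dG(h)+\wh V,\qquad \wh V=\frac12\sum_{\kappa,\lambda,\nu,\xi}V_{\kappa\lambda\nu\xi}\,a^\dagger_\kappa a^\dagger_\lambda a_\xi a_\nu ,
\]
with $h=h^T$ and $V_{\kappa\lambda\nu\xi}=V_{\nu\xi\kappa\lambda}=V_{\lambda\kappa\xi\nu}$. The physical chemical potential is included in $h$. Let $\cM$ be the set of quadruples $m$ with $V_m\ne0$, which we assume non-empty. We abbreviate
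\[
\wh V=\sum_{m\in\cM}v_m\,\zeta^1_m\zeta^2_m\zeta^3_m\zeta^4_m,\qquad v_m=\tfrac12V_m,
\]
where $\zeta^i_m$ creates or annihilates a particle at a site $\kappa_i(m)$. The \emph{interaction strength} is
\begin{equation}\label{eq:U}
U:=\max_{i,\kappa}\sum_{m:\ \kappa_i(m)=\kappa}|V_m|.
\end{equation}

The sites are partitioned into fragments $\cI_x$. We set $X_x=\mathrm{Span}(e_\kappa,\ \kappa\in\cI_x)$ and $\wh N_x=\dG(X_x)$. A non-zero monomial of $\dG(h)$ or $\wh V$ is \emph{inner} for $x$ if all its sites are in $\cI_x$, and \emph{cut} if some but not all of them are. We denote by
\begin{itemize}
\item $\partial_x$ the set of sites of $\cI_x$ that occur in a cut monomial, and $b_x$ its cardinality;
\item $\tau_x$ the sum of the absolute values of the coefficients of the cut monomials.
\end{itemize}
For a finite-range Hamiltonian with bounded coefficients on $\mathbb Z^d$ and a cube of side $\ell$, both $b_x$ and $\tau_x$ are $O(\ell^{d-1})$.

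The \emph{fragment energy} $\wh H_x$ is obtained from $\wh H$ by multiplying each monomial by the fraction of its indices that lie in $\cI_x$. This is the usual democratic partitioning~\cite{Wouters}, and $\sum_x\wh H_x=\wh H$.

A state is a density operator $\Gamma$ on $\cF$, and $\Gamma(\wh B):=\Tr(\Gamma\wh B)$. All the observables in our statements conserve the particle number, so we only consider states that commute with $\wh N$.

\subsection{The impurity high-level problem}

Let $D$ be an orthogonal projector on $\cH$ and $\Omega$ the associated Slater determinant. It is the vacuum of the fermionic operators
\[
c(y):=a((1-D)y)+a^\dagger(Dy),\qquad y\in\cH.
\]
For a $D$-invariant subspace $W$, let
\[
\cF_W:=\{\Psi\in\cF\ |\ c(y)\Psi=0\text{ for all }y\perp W\}.
\]
Its elements are the vectors $\Psi^{\rm imp}\wedge\Psi^{\rm core}$, where $\Psi^{\rm imp}\in\mathrm{Fock}(W)$ is arbitrary and $\Psi^{\rm core}$ fills $\mathrm{Ran}(D)\cap W^\perp$.

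The $x$-th impurity space is $W_x:=X_x+DX_x$. Given $\mu\in\R$, an \emph{impurity ground state} $\Gamma_x$ is any minimizer of $\Gamma(\wh H-\mu\wh N_x)$ among the states supported in $\cF_{W_x}$. This is the impurity problem of~\cite{CFKLL}, except that we assume neither that $\dim W_x=2\dim X_x$ nor that the minimizer is unique. The outputs of the method are
\[
\boxed{\ED:=\sum_x\Gamma_x(\wh H_x),\qquad P_x:=\big(\Gamma_x(a_\kappa^\dagger a_\lambda)\big)_{\kappa,\lambda\in\cI_x}.}
\]

\subsection{The global low-level problem}

The Hartree-Fock energy is $\EHF(D)=\av{\Omega,\wh H\Omega}$, and the Fock matrix is
\[
[\hHF(D)]_{\kappa\nu}=h_{\kappa\nu}+\sum_{\lambda,\xi}(V_{\kappa\lambda\nu\xi}-V_{\kappa\lambda\xi\nu})D_{\lambda\xi}.
\]
The low-level Hamiltonian is $F:=\hHF(D)+u$, where the correlation potential $u$ is symmetric and block-diagonal in the fragment decomposition. The Aufbau principle reads
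\begin{description}
\item[(H1)] $\1_{(-\infty,0)}(F)\le D\le\1_{(-\infty,0]}(F)$.
\end{description}

We speak of \emph{one-shot DMET} when (H1) holds with $u=0$, and $\mu=0$. Such a $D$ always exists. Indeed, a minimizer of $\EHF$ over the projectors of all ranks commutes with $\hHF(D)$, and adding or removing an orbital $y$ changes its energy by $\pm(y,\hHF(D)y)$.

A \emph{self-consistent solution} with $N$ electrons consists of a projector $D$ of rank $N$, a number $\mu$, and impurity ground states such that $P_x=X_xDX_x$ for all $x$. This class contains all the DMET fixed points of~\cite{CFKLL}.

\section{Main results}\label{sec:main}

Our error bound is expressed in terms of an energy scale $\eta>0$. Let
\begin{equation}\label{eq:chi}
\Lambda:=\log\Big(e+\frac{\|F\|}{\eta}\Big),\qquad \chi:=\max_\kappa\,\big(e_\kappa,(|F|+\eta)^{-1}e_\kappa\big).
\end{equation}
The number $\chi$ measures the local density of low-level states near the Fermi level. We require that
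\begin{description}
\item[(H2)] $\eta\ge\|u\|+|\mu|$ \ and \ $\eta\ge\min\big(U,\ U^2\chi\Lambda\big)$.
\end{description}
This condition puts no restriction on the system, since it holds for $\eta$ large enough. Checking it takes a one-body computation.

\begin{theorem}[The DMET error is a small boundary term]\label{thm:main}
Assume (H1)-(H2). For every fragment $x$, every impurity ground state $\Gamma_x$ and every ground state $\Gamma$ of $\wh H-\mu\wh N$ on $\cF$,
\begin{equation}\label{eq:main}
\boxed{\big|\Gamma_x(\wh H_x-\mu\wh N_x)-\Gamma(\wh H_x-\mu\wh N_x)\big|\lesssim\eta\,\Lambda^3\,b_x.}
\end{equation}
In addition, $|[P_x]_{\kappa\lambda}-\Gamma(a^\dagger_\kappa a_\lambda)|\lesssim\eta\chi$ for all $\kappa,\lambda\in\cI_x$.
\end{theorem}

Neither the size of the system nor the volume of the fragment appears in~\eqref{eq:main}. Choosing $\eta$ gives the following a priori bounds, where $E:=\min\mathrm{spec}(\wh H)$.

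\begin{corollary}[Accuracy of one-shot DMET]\label{cor:regimes}
One-shot DMET satisfies the following estimates for every $U>0$.
\begin{enumerate}
\item For any system,
\[
|\ED-E|\lesssim U\log^3\Big(e+\frac{\|F\|}U\Big)\sum_xb_x.
\]
\item If $\rho>0$ is such that $(e_\kappa,\1_{[-\varepsilon,\varepsilon]}(F)e_\kappa)\le\rho\,\varepsilon$ for all $\kappa$ and all $\varepsilon\ge\rho U^2$, then
\[
|\ED-E|\lesssim \rho U^2\log^5\Big(e+\frac{\|F\|}{\rho U^2}\Big)\sum_xb_x.
\]
\end{enumerate}
\end{corollary}

The second case covers metals with a bounded local density of states. It also covers insulators with $|F|\ge g$, for which one can take $\rho=1/g$.

We now turn to self-consistent DMET. Let $E(N):=\min\{\Gamma(\wh H)\,|\,\Gamma(\wh N)=N\}$ be the exact energy at mean particle number $N$, and let $\tau:=\sum_x\tau_x$.

\begin{proposition}[Convergence for an arbitrary bath]\label{prop:any}
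Let $D$ and $\mu$ be arbitrary, and let $(\Gamma_x)$ be impurity ground states with $\sum_x\Tr(P_x)=N$. Then $|\ED-E(N)|\le4\tau$. Moreover, $\bigoplus_xP_x$ is the one-body density matrix of a state with energy at most $E(N)+4\tau$.
\end{proposition}

Self-consistent solutions need not be unique~\cite{CFKLL}, but all of them thus give the exact energy per site in the limit of large fragments. They can only do so in a singular way.

\begin{theorem}[Self-consistency closes the low-level gap]\label{thm:gap}
Consider a self-consistent solution with $N$ electrons that satisfies (H1) with $|F|\ge g>0$. Let $t_\partial:=\max_x\|(1-X_x)\hHF(D)X_x\|$. Then
\[
\EHF(D)-E(N)\lesssim\tau+U\log\Big(2+\frac{t_\partial}g\Big)\sum_xb_x.
\]
\end{theorem}

The left-hand side is at least the correlation energy $\min_{\Tr D'=N}\EHF(D')-E(N)$. Consider a finite-range model on a $d$-dimensional lattice whose correlation energy per site is at least $\varepsilon_{\rm c}>0$, with cubic fragments of side $\ell$. Since $\tau$ and $\sum_xb_x$ are $O(L/\ell)$, we obtain for large $\ell$
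\[
g\le C\exp(-c\,\varepsilon_{\rm c}\,\ell/U),
\]
with constants $c,C>0$ independent of $L$, $\ell$ and $u$. The small low-level gaps reported in~\cite{Faulstich} are therefore unavoidable for large fragments, however weak the interaction.

\begin{remark}[Scope]
The bounds of Corollary~\ref{cor:regimes} concern the grand-canonical one-shot method. When $u$ or $\mu$ is adjusted, Theorem~\ref{thm:main} is an a posteriori estimate, as we do not prove that $\|u\|+|\mu|$ is small. We do not address the existence of self-consistent solutions, nor long-range Coulomb interactions, for which $b_x$ is the whole fragment size. We do not expect the powers of the logarithms to be optimal.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The Hubbard model}

Let $T$ be minus the adjacency matrix of the torus $(\mathbb Z/M\mathbb Z)^d$, tiled by cubic fragments of side $\ell$, and let
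\[
\wh H=\sum_{r,r',s}T_{rr'}a^\dagger_{rs}a_{r's}+U\sum_rn_{r\uparrow}n_{r\downarrow}-\mu_0\wh N .
\]
Fix a Fermi level $\varepsilon_{\rm F}\in(-2d,2d)$. For both spins we use the same projector $D_0$, with $\1(T<\varepsilon_{\rm F})\le D_0\le\1(T\le\varepsilon_{\rm F})$ and with constant diagonal $\varrho$. For instance, $D_0=\1(T\le\varepsilon_{\rm F})$ will do. We set $\mu_0=\varepsilon_{\rm F}+U\varrho$. Then $\hHF(D)=T-\varepsilon_{\rm F}$, so that (H1) holds with $u=0$.

\begin{corollary}[Hubbard model]\label{cor:hubbard}
There is a constant $C$, depending only on $d$, and on $\varepsilon_{\rm F}$ if $d=1$, such that for all $\ell\ge1$ one-shot DMET satisfies
\[
\limsup_{M\to\infty}\frac{|\ED-E|}{M^d}\le\frac C\ell\times
\begin{cases}
U^2\log^6(1/U)&\text{if }U\le1/2,\\
1&\text{for all }U>0,\\
1/U&\text{if }U/4\le\mu_0\le3U/4.
\end{cases}
\]
\end{corollary}

At half filling ($M$ even, $\varepsilon_{\rm F}=0$ and $\varrho=1/2$) we have $\mu_0=U/2$, so the coefficient of $1/\ell$ vanishes in both the non-interacting and the atomic limits. This includes the square lattice, despite its nested Fermi surface and its van Hove singularity.

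\subsection{A two-atom model}

Take $h=\mathrm{diag}(-g,g,-g,g)$ with $g>0$, the fragments $\{1,2\}$ and $\{3,4\}$, and
\[
\wh V=\tfrac U2(a_1^\dagger a_2+a_2^\dagger a_1)(a_3^\dagger a_4+a_4^\dagger a_3).
\]
For $D=\mathrm{diag}(1,0,1,0)$ we have $\hHF(D)=h$ and $W_x=X_x$. The compression of $\wh V$ to $\cF_{W_x}$ vanishes, so $\ED=-2g$. The exact ground state combines $e_1\wedge e_3$ and $e_2\wedge e_4$, and
\[
\ED-E=\sqrt{4g^2+U^2/4}-2g\gtrsim\min(U,\ U^2/g).
\]
For independent copies of this model, with all first atoms in one fragment and all second atoms in the other, the error is proportional to $b_x$. Both bounds of Corollary~\ref{cor:regimes} are therefore optimal in their generality, up to the logarithms.

\section{Ground states near the Fermi sea}\label{sec:gs}

\subsection{Fields and cubic operators}

A \emph{field} is an operator $\phi=a(y)+a^\dagger(y')$. Fields form a Euclidean space for $(\phi,\psi):=\{\phi^\dagger,\psi\}$, and $\|\phi\|\le|\phi|$. Each field splits orthogonally as $\phi=\phi^++\phi^-$, with a creator $\phi^+=c^\dagger(\cdot)$ and an annihilator $\phi^-=c(\cdot)$.

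The Wick monomial $\wick{\phi_1\cdots\phi_n}$ is obtained by splitting each \emph{leg} $\phi_i$ and moving the creators to the left, with the sign of the permutation. It is multilinear and antisymmetric in its legs. By Wick's theorem it is a polynomial in its legs with the parity of $n$, and
\begin{equation}\label{eq:wickH}
\wh H=\EHF(D)+\wick{\dG(\hHF(D))}+\wick{\wh V}.
\end{equation}

Set $p_m:=|v_m|/U$ and $\|f\|^2:=\sum_mp_mf_m^2$ for $f\in\R^\cM$. A family of fields $(\phi_m)_{m\in\cM}$ is \emph{admissible of size} $k\le1$ if
\[
|\phi_m|\le k\ \text{ for all }m,\qquad \sum_mp_m(\psi,\phi_m)^2\le|\psi|^2\ \text{ for every field }\psi.
\]
By~\eqref{eq:U}, each family $(\zeta^i_m)_m$ is admissible of size $1$. Admissibility is preserved by taking adjoints and by applying a linear map of norm at most $1$.

\begin{lemma}[Cubic operators]\label{lem:cubic}
Let $\wh C=\sum_mp_mf_m\phi^1_m\phi^2_m\phi^3_m$, where the three families are admissible of size $k$.
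\begin{enumerate}
\item $\|\wh C\|\lesssim k^2\|f\|$.
\item If $\wh T=\sum_np_ns_n\psi^1_n\psi^2_n\psi^3_n\psi^4_n$ with admissible families and $|s_n|\le1$, then $\|[\wh T,\wh C]\|\lesssim k^2\|f\|$.
\item Suppose that $\phi^1_m=c^\dagger(y^1_m)$, $\phi^2_m=c^\dagger(y^2_m)$ and $\phi^3_m=c(y^3_m)$. If $\|c(y^i_m)\Psi\|\le r$ for all $i$ and $m$, then $\|\wh C\Psi\|+\|\wh C^\dagger\Psi\|\lesssim r\|f\|$.
\end{enumerate}
\end{lemma}

The lemma assumes no spatial decay. This matters because $D$ decays slowly in a metal, and because we have no control on the localization of the bath orbitals.

\subsection{Second-order estimates}

We fix a fragment $x$ and assume (H1)-(H2). To treat the exact and impurity problems together, we let
\[
(W,\wh H^W)=(\cH,\ \wh H-\mu\wh N)\qquad\text{or}\qquad(W,\wh H^W)=(W_x,\ \wh H-\mu\wh N_x).
\]
On $W$ we define $F_W:=WFW$ and $A_W:=|F_W|+\eta$. We also set
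\[
|y|_*:=(y,A_\cH^{-1}y)^{1/2},\qquad \theta:=\eta/U.
\]
A vector $y$ is called \emph{tame} if $|y|\le1$ and $|y|_*\lesssim\sqrt\chi$. The vectors $e_\kappa$ are tame. By (H2), either $\theta\ge1$ or $\eta\chi\le\theta^2$, so that
\begin{equation}\label{eq:tame}
\min\big(|y|,\sqrt\eta\,|y|_*\big)\lesssim\theta\qquad\text{for every tame }y.
\end{equation}

\begin{proposition}[Structure of ground states]\label{prop:gs}
Let $\Psi$ be a normalized minimizer of $\av{\Psi,\wh H^W\Psi}$ in $\cF_W$ with a definite particle number. Write $\av{\cdot}$ for expectations in $\Psi$, and let $q_{\kappa\lambda}:=\av{a_\kappa^\dagger a_\lambda}-D_{\kappa\lambda}$.
\begin{enumerate}
\item For $n\le4$ and $y_1,\dots,y_n\in\cH$, where each $a^\#$ is $a$ or $a^\dagger$,
\[
|\av{\wick{a^\#(y_1)\cdots a^\#(y_n)}}|\lesssim\min\big(|y_1|,\sqrt\eta\,|y_1|_*\big)\,|y_2|\cdots|y_n|.
\]
\item For every field $\psi$, every $1\le i\le4$ and every $f$,
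\[
\Big|\sum_mp_mf_m\Big\langle\wick{\psi\prod_{j\ne i}\zeta^j_m}\Big\rangle\Big|\lesssim\theta\,|\psi|\,\|f\|.
\]
\item $q=WqW$, $\ \|A_Wq\|\lesssim\eta\Lambda$, and $|q_{\kappa\lambda}|\lesssim\eta\chi$ for all $\kappa,\lambda$.
\end{enumerate}
\end{proposition}

By the first assertion and~\eqref{eq:tame}, any one tame leg of a Wick monomial can be made to contribute a factor $\theta$ in place of its norm. In a weakly interacting metal, $\theta$ is of order $U$ up to logarithms.

\section{The interior of a fragment}\label{sec:interior}

Cutting the system along the geometric boundary of a fragment costs a hopping amplitude for each boundary site, even when $U=0$. The next lemma provides a better place to cut. We keep the notation of Section~\ref{sec:gs}.

\begin{lemma}[Interior subspace]\label{lem:interior}
There is an orthogonal decomposition $X_x=Y\oplus Z$ and a positive definite operator $G$ on $Y$, whose powers we extend by zero on $Y^\perp$, such that
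\begin{enumerate}
\item $\dim Z\lesssim\Lambda^2b_x$, and the vectors of $Y$ vanish on $\partial_x$;
\item $\|FG^{-1}\|\le1$, and $\|A_W^sG^{-s}\|\lesssim1$ for $|s|\le1$ and both choices of $W$;
\item $\|ZDG\|\lesssim\eta$, and for all $y\in\cH$, $\ |Yy|_*\lesssim|y|_*$ and $|ZDYy|\lesssim\sqrt\eta\,|y|_*$.
\end{enumerate}
\end{lemma}

The same subspace $Y$ serves for the exact problem and for the impurity problem. We will see that decoupling it from its complement costs only $O(\eta\Lambda\dim Z)$ in either of them.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:cubic}}

By duality, an admissible family satisfies
\begin{equation}\label{eq:bessel}
\Big\|\sum_mp_m\,\phi_m\otimes\Xi_m\Big\|^2\le\sum_mp_m\|\Xi_m\|^2
\end{equation}
for vectors $\Xi_m$ in any Hilbert space. If $\Phi$ and $\Phi'$ are products of $n$ and $n'$ fields, the anticommutation relations give
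\begin{equation}\label{eq:reorder}
\Phi\Phi'=(-1)^{nn'}\Phi'\Phi+\sum_{\pi\ne\emptyset}\pm\prod_{(\phi,\phi')\in\pi}\{\phi,\phi'\}\ \Phi'_\pi\Phi_\pi .
\end{equation}
Here $\pi$ runs over the partial matchings between the factors of $\Phi$ and those of $\Phi'$. The subscript $\pi$ means that the matched factors are deleted, and the sign does not depend on the fields.

Consider $\wh Q=\sum_\omega q_\omega\phi^1_\omega\cdots\phi^n_\omega$ with real coefficients and $n\in\{1,3,5\}$. For a set $S$ of legs, let
\[
\wh Q_S\Xi:=\sum_\omega q_\omega\Big(\bigotimes_{i\in S}\phi^i_\omega\Big)\otimes\Big(\prod_{i\notin S}\phi^i_\omega\Big)\Xi,
\]
where the legs in $S$ are viewed as vectors of the Euclidean space of fields. Apply~\eqref{eq:reorder} to $\wh Q\wh Q^\dagger$. Since $n$ is odd, the first term is $-\wh Q^\dagger\wh Q$. The expectation in $\Xi$ of each other term is $\pm\av{\wh Q_{S'}\Xi,\wh Q_S\Xi}$, up to a permutation of the tensor factors, with $S$ and $S'$ non-empty. Hence
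\begin{equation}\label{eq:odd}
\|\wh Q\|\lesssim\max_{S\ne\emptyset}\|\wh Q_S\|.
\end{equation}

\medskip\noindent
\emph{First assertion.} Apply~\eqref{eq:bessel} to one leg in $S$, and bound the other two legs by $k$. This gives $\|\wh C_S\|\le k^2\|f\|$, and we conclude by~\eqref{eq:odd}.

\medskip\noindent
\emph{Second assertion.} By~\eqref{eq:reorder} applied to $\wh C\wh T$, the commutator is a signed sum of boundedly many operators
\[
\wh Q=\sum_{m,n}p_mp_nf_ms_nM_{nm}\,\Theta_n\Phi_m .
\]
Here $M_{nm}$ is a product of $l\in\{1,2,3\}$ anticommutators $\{\psi^j_n,\phi^i_m\}$, $\Theta_n$ is a product of $4-l$ fields $\psi^j_n$, and $\Phi_m$ is a product of $3-l$ fields $\phi^i_m$. The degree $7-2l$ is odd, so it suffices to bound $\wh Q_S$ for $S\neq\emptyset$. Admissibility yields
\[
\sum_np_nM_{nm}^2\le k^2\quad(l=1),\qquad\qquad\sum_np_n|M_{nm}|\le k^2\quad(l=2).
\]
Moreover, $M_{nm}$ is the inner product of two $l$-fold tensor products of fields. By~\eqref{eq:bessel}, it is therefore the kernel of an operator of norm at most $k^{l-1}$ on $\ell^2(\cM,p)$.

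Suppose first that $S$ contains a leg of $\Phi_m$, so that $l\le2$. Applying~\eqref{eq:bessel} to this leg gives
\[
\|\wh Q_S\|\le k^{2-l}\|f\|\max_m\|\wh R_m\|,\qquad \wh R_m:=\Big(\sum_np_ns_nM_{nm}\Theta_n\Big)_{S_0},
\]
where $S_0$ is the set of legs of $\Theta_n$ that belong to $S$. If $l=2$, then $\|\wh R_m\|\le k^2$ by the triangle inequality. If $l=1$, then $\|\wh R_m\|\lesssim k$ by the first assertion when $S_0=\emptyset$, and by its proof otherwise.

Suppose now that $S$ only contains legs of $\Theta_n$. Applying~\eqref{eq:bessel} to one of them gives
\[
\|\wh Q_S\Xi\|^2\le\sum_np_n\Big\|\sum_mp_mM_{nm}f_m\Phi_m\Xi\Big\|^2\le k^{2(l-1)}k^{2(3-l)}\|f\|^2\|\Xi\|^2 .
\]
In all cases $\|\wh Q_S\|\lesssim k^2\|f\|$.

\medskip\noindent
\emph{Third assertion.} Let $B_m:=c(y^2_m)c(y^1_m)$ and $C_m:=B_m^\dagger c(y^3_m)$. A direct computation gives
\[
\{C_m^\dagger,C_n\}=(y^3_m,y^3_n)\,B_n^\dagger B_m+c^\dagger(y^3_m)\,[B_m,B_n^\dagger]\,c(y^3_n).
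\]
Expand the commutator by~\eqref{eq:reorder}, keeping the factors indexed by $m$ on the left. Then $\|\wh C\Psi\|^2+\|\wh C^\dagger\Psi\|^2$ is a signed sum of boundedly many inner products of vectors of the form $\sum_mp_mf_m\phi_m\otimes\Xi_m$, with $(\phi_m)$ admissible. In each $\Xi_m$, an operator $c(y^i_m)$ acts directly on $\Psi$, so $\|\Xi_m\|\le r$. We conclude by~\eqref{eq:bessel}. \qed

\subsection{Proof of Proposition~\ref{prop:gs}}

We write $A=A_W$. Since $D$ commutes with $F$ and $W$, and $|F|=(1-2D)F$ by (H1), we have
\[
A-\eta=(1-2D)F_W=W|F|W.
\]
In particular, for all $y\in\cH$,
\begin{equation}\label{eq:compress}
(Wy,A^{-1}Wy)=\sup_{z\in W}\big(2(y,z)-(z,A_\cH z)\big)\le|y|_*^2 .
\end{equation}
Also, $|Dy|_*^2+|(1-D)y|_*^2=|y|_*^2$.

The compression of a Wick monomial to $\cF_W$ is obtained by replacing each leg $a^\#(y)$ with $a^\#(Wy)$. This shows that $q=WqW$. By~\eqref{eq:wickH}, it also shows that $\Psi$ is a ground state on $\cF_W$ of
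\[
\wh H_W=\wh K+\dG(w)+\wh V_W,\qquad \wh K:=\dG(F_W),\qquad\|w\|\le\|u\|+|\mu|\le\eta,
\]
where $w=WwW$ and $\wh V_W$ is $\wick{\wh V}$ with its legs projected on $W$. For $y\in W$ we have $[\wh K,c(y)]=-c((A-\eta)y)$.

Define $0\le\gamma\le1$ on $W$ by $(y,\gamma y')=\av{c^\dagger(y)c(y')}$. It commutes with $D$ because $\Psi$ has a definite particle number.

\subsubsection{A closed system of inequalities}

Call \emph{site cubic} an operator $\wh C=\sum_mp_mf_m\,c^\#(y^1_m)c^\#(y^2_m)c^\#(y^3_m)$ with its creators on the left, in which each family $(y^j_m)_m$ is $(WDe_{\kappa_i(m)})_m$ or $(W(1-D)e_{\kappa_i(m)})_m$ for some $i$. This class is stable under adjoints, and $(y^j_m,A^{-1}y^j_m)\le\chi$ by~\eqref{eq:compress}. Let
\[
\sigma:=\sup\big\{\|\wh C\Psi\|\ \big|\ \wh C\text{ is a site cubic with at least one annihilator, and }\|f\|\le1\big\}.
\]
By Lemma~\ref{lem:cubic}, $\sigma\lesssim1$. Our aim is to prove that $\sigma\lesssim\theta$.

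For every site cubic and every field $\psi$,
\begin{equation}\label{eq:quartic}
|\av{\wick{\psi\wh C}}|=|\av{\psi^+\wh C-\wh C\psi^-}|\le2\sigma|\psi|\|f\| .
\end{equation}
Indeed, if $\wh C$ contains both creators and annihilators, then $\|\wh C\Psi\|$ and $\|\wh C^\dagger\Psi\|$ are at most $\sigma\|f\|$. If it only contains annihilators, then $\wick{\psi\wh C}=\psi\wh C$. If it only contains creators, then $\wick{\psi\wh C}=-\wh C\psi$.

For a field $\phi$ built on $W$, the commutator $[\wh V_W,\phi]$ is a sum of boundedly many site cubics, with coefficients $f_m=\pm U\{\zeta^i_m,\phi\}$. These satisfy $\|f\|\le U|\phi|$. Since $\Psi$ is a ground state, we get from~\eqref{eq:quartic} that for $y\in W$,
\[
0\le\av{c^\dagger(y)[\wh H_W,c(y)]}\le-(y,\gamma(A-\eta)y)+C(\eta+U\sigma)|y|^2 .
\]
Thus $A\gamma+\gamma A\lesssim\eta+U\sigma$ in the sense of quadratic forms. For any matrix $M$ and any positive definite matrix $B$,
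\begin{equation}\label{eq:lyap}
M=\int_0^\infty e^{-tB}\{B,M\}e^{-tB}\,dt .
\end{equation}
It follows that
\begin{equation}\label{eq:gamma}
\gamma\lesssim(\eta+U\sigma)A^{-1}.
\end{equation}
In particular $\|c(y^j_m)\Psi\|^2\lesssim(\eta+U\sigma)\chi$. By the third assertion of Lemma~\ref{lem:cubic}, the site cubics with both creators and annihilators satisfy
\begin{equation}\label{eq:mixed}
\|\wh C\Psi\|\lesssim\sqrt{(\eta+U\sigma)\chi}\ \|f\|.
\end{equation}

Let now $\wh C$ have three annihilators, and let $\wh C_t$ be obtained by replacing each $y^j_m$ with $e^{-tA}y^j_m$. Since $e^{-2tA}\le e^{-t\eta}(tA)^{-1}$, its families are admissible of size $k(t)$, where
\[
k(t)^2=e^{-t\eta}\min(1,\chi/t).
\]
From $(\|F\|+\eta)^{-1}\le\chi\le\eta^{-1}$ we get
\[
\int_0^\infty k(t)^2\,dt\le\chi\Big(2+\log\frac1{\chi\eta}\Big)\lesssim\chi\Lambda .
\]
Let $E_W$ be the ground-state energy of $\wh H_W$. As $[\wh K,\wh C_t]=\partial_t\wh C_t+3\eta\wh C_t$, we have
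\[
\frac d{dt}\,e^{-t(\wh H_W-E_W)}\wh C_t\Psi=-e^{-t(\wh H_W-E_W)}\Big([\wh V_W+\dG(w),\wh C_t]+3\eta\wh C_t\Big)\Psi .
\]
The semigroup is contractive on $\cF_W$. The operator $\wh V_W/U$ is a sum of sixteen operators of the form $\wh T$ in Lemma~\ref{lem:cubic}, so $\|[\wh V_W,\wh C_t]\|\lesssim Uk(t)^2\|f\|$. The commutator with $\dG(w)$ acts on each leg as a linear map of norm at most $\eta$, so the remaining terms are $\lesssim\eta k(t)^2\|f\|$ by the first assertion of that lemma. Integrating over $t\in(0,\infty)$ gives
\begin{equation}\label{eq:pure}
\|\wh C\Psi\|\lesssim(U+\eta)\chi\Lambda\,\|f\|.
\end{equation}

If $U\le\eta$, then $\sigma\lesssim1\le\theta$. Otherwise (H2) gives $U\chi\Lambda\le\theta$, and \eqref{eq:mixed}-\eqref{eq:pure} yield $\sigma\lesssim\theta+\sqrt{\theta\sigma}$. In both cases, using~\eqref{eq:gamma},
\begin{equation}\label{eq:closed}
\sigma\lesssim\theta\qquad\text{and}\qquad\gamma\lesssim\eta A^{-1}.
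\end{equation}

The second assertion of the proposition now follows from~\eqref{eq:quartic}. For the first one, split every leg into a creator and an annihilator. In each resulting term, the part of the first leg can be moved to the far right if it is an annihilator, and to the far left if it is a creator. It then contributes $\|c(Dy_1)\Psi\|$ or $\|c((1-D)y_1)\Psi\|$. These norms are at most $|y_1|$, and are $\lesssim\sqrt\eta|y_1|_*$ by~\eqref{eq:compress} and~\eqref{eq:closed}.

\subsubsection{The one-body density matrix}

Let $\phi=a^\dagger(y)$ and $\psi=a(y')$, with unit vectors $y,y'\in W$. By Wick's theorem, $[\wh V_W,\phi]\psi$ is the sum of $\wick{[\wh V_W,\phi]\psi}$ and of boundedly many expressions
\[
\sum_m\pm v_m\{\zeta^i_m,\phi\}\{\zeta^j_m,\psi^+\}\ \wick{\zeta^{i'}_m\zeta^{j'}_m},
\]
with legs projected on $W$. The first term has expectation $O(U\sigma)$ by~\eqref{eq:quartic}. In the others, the absolute values of the coefficients sum to at most $U$ by admissibility, and each monomial has expectation $O(\theta)$ by the first assertion. The same holds for $\phi[\wh V_W,\psi]$. Hence $|\av{[\wh V_W,\phi\psi]}|\lesssim U\theta=\eta$. As $\av{[\wh H_W,\phi\psi]}=0$ and $[F_W,D]=0$, we conclude that
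\[
\|[F_W,q]\|\lesssim\eta .
\]

We have $q=(1-2D)\gamma+\beta$, where $\beta:=Dq(1-D)+(1-D)qD$ has norm at most $1$. With respect to $D$, the diagonal part of $[F_W,q]$ is $[A,\gamma]$ and its off-diagonal part is $(1-2D)\{A-\eta,\beta\}$. Therefore
\[
\|[A,\gamma]\|+\|\{A,\beta\}\|\lesssim\eta .
\]
If the spectrum of $B$ lies in $[b_0,b_1]$ with $b_0>0$, then~\eqref{eq:lyap} gives
\[
\|BM\|\le\|\{B,M\}\|\int_0^\infty\min(b_1,1/t)\,e^{-tb_0}\,dt\le\|\{B,M\}\|\Big(2+\log\frac{b_1}{b_0}\Big).
\]
With $B=A$ and $M=\beta$, we get $\|A\beta\|\lesssim\eta\Lambda$. With $B=A^{1/2}$ and $M=[A^{1/2},\gamma]$, we have $\{B,M\}=[A,\gamma]$. Together with~\eqref{eq:closed}, this gives
\[
\|A\gamma\|\le\|A^{1/2}\gamma A^{1/2}\|+\|A^{1/2}[A^{1/2},\gamma]\|\lesssim\eta\Lambda .
\]
Hence $\|Aq\|\lesssim\eta\Lambda$. Finally, by~\eqref{eq:lyap}, the Cauchy-Schwarz inequality and~\eqref{eq:compress},
\[
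|\beta_{\kappa\lambda}|\lesssim\eta\int_0^\infty|e^{-tA}We_\kappa|\,|e^{-tA}We_\lambda|\,dt\le\eta\chi .
\]
The entries of $(1-2D)\gamma$ are also $O(\eta\chi)$, by~\eqref{eq:closed}. \qed

\subsection{Proof of Lemma~\ref{lem:interior}}

We drop the index $x$ and let $F_X:=XFX$ act on $X$. An entry of $F$ between a site of $\cI$ and a site outside $\cI$ can only come from a cut monomial. Hence
\begin{equation}\label{eq:support}
Fy=F_Wy=F_Xy\qquad\text{if $y\in X$ vanishes on }\partial .
\end{equation}

Let $J\ge1$ be the smallest integer with $2^J\eta\ge\|F\|+\eta$, so that $J\lesssim\Lambda$. For $|j|\le J$, set $\varepsilon_j:=2^{|j|}\eta$. The intervals
\[
I_0:=[-\eta,\eta],\qquad I_{\pm j}:=\pm(\varepsilon_j/2,\ \varepsilon_j]\quad(1\le j\le J)
\]
are disjoint and cover the spectrum of $F_X$. Define
\[
Y_j:=\big\{y\in\mathrm{Ran}\,\1_{I_j}(F_X)\ \big|\ F_X^ny\text{ vanishes on $\partial$ for }0\le n<2J\big\},
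\]
and let $Y:=\bigoplus_jY_j$ and $G:=\sum_j\varepsilon_jY_j$. Each $Y_j$ is cut out of its spectral subspace by $2Jb$ linear conditions, so $\dim Z\le2J(2J+1)b$. This proves the first assertion. The bound $\|FG^{-1}\|\le1$ follows from~\eqref{eq:support} and the orthogonality of the spectral subspaces of $F_X$.

Let $m_j$ be the midpoint of $I_j$ and $l_j$ its half-length. For $y_j\in Y_j$, induction on~\eqref{eq:support} gives $F_W^ny_j=F_X^ny_j$ for $n\le2J$. Therefore
\[
|(F_W-m_j)^{2J}y_j|=|(F_X-m_j)^{2J}y_j|\le l_j^{2J}|y_j| .
\]
With $I_j':=[m_j-2l_j,\ m_j+2l_j]$, Markov's inequality yields
\begin{equation}\label{eq:split}
y_j=y_j'+y_j'',\qquad y_j':=\1_{I'_j}(F_W)y_j,\qquad|y_j''|\le4^{-J}|y_j| .
\end{equation}
We have $I_0'=[-2\eta,2\eta]$ and $I'_{\pm j}=\pm[\varepsilon_j/4,\ 5\varepsilon_j/4]$. No point belongs to more than four of these intervals, and $\varepsilon_j/4\le|\varepsilon|+\eta\le3\varepsilon_j$ for $\varepsilon\in I'_j$. The spectra of $A_W$ and $G$ lie in $[\eta,2^J\eta]$. For $y=\sum_jy_j\in Y$ and $|s|\le1$, we thus obtain
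\[
\Big|\sum_j\varepsilon_j^{-s}A_W^sy_j'\Big|\lesssim|y|,\qquad
\Big|\sum_j\varepsilon_j^{-s}A_W^sy_j''\Big|\le\sqrt{2J+1}\ 2^{-J}|y|\le|y| .
\]
This proves the second assertion.

For the third one, take $W=\cH$ in~\eqref{eq:split}. By (H1), $Dy_j'=y_j'$ if $j<0$, and $Dy_j'=0$ if $j>0$. Since $Zy_j=0$, it follows that $\|ZDY_j\|\le4^{-J}$ for $j\ne0$. Hence, for $0\le s\le1$,
\[
\|ZDG^s\|\le\eta^s\,(1+2J\,2^{-J})\lesssim\eta^s .
\]
Finally, write $Yy=G^{1/2}y'$ with $y':=(G^{-1/2}A_\cH^{1/2})A_\cH^{-1/2}y$. The second assertion gives $|y'|\lesssim|y|_*$, and then
\[
|Yy|_*=|A_\cH^{-1/2}G^{1/2}y'|\lesssim|y|_*,\qquad |ZDYy|=|ZDG^{1/2}y'|\lesssim\sqrt\eta\,|y|_* .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The states $\Gamma$ and $\Gamma_x$ are mixtures of ground-state vectors with definite particle numbers, so it suffices to treat such vectors. We denote their expectations by $\av\cdot_W$, and the matrices of Proposition~\ref{prop:gs} by $q_W$, where $W\in\{\cH,W_x\}$ labels the two problems. The estimate on $P_x$ follows at once from the third assertion of that proposition. It remains to prove~\eqref{eq:main}.

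Let $X=X_x=Y\oplus Z$ and $G$ be given by Lemma~\ref{lem:interior}, and set $z:=\dim Z$. Combining that lemma with Proposition~\ref{prop:gs}, we get
\begin{equation}\label{eq:qG}
\|q_WG\|\le\|q_WA_W\|\,\|A_W^{-1}G\|\lesssim\eta\Lambda .
\end{equation}

We write $\CAR(Y)$ for the algebra generated by the $a^\#(y)$ with $y\in Y$. Let $W'$ be the label other than $W$. The factorization $\cF\cong\mathrm{Fock}(Y)\otimes\mathrm{Fock}(Y^\perp)$ defines the \emph{exchanged state} $\omega_W$ by
\begin{equation}\label{eq:exchange}
\omega_W(\wh B\wh B')=\av{\wh B}_{W'}\av{\wh B'}_W,\qquad\wh B\in\CAR(Y),\quad\wh B'\in\CAR(Y^\perp).
\end{equation}
It vanishes on such a product if one of the factors is odd. For $y\perp W$ we have $c(y)\in\CAR(Y^\perp)$, hence $\omega_W(c^\dagger(y)c(y))=0$. Thus $\omega_W$ is supported in $\cF_W$, and is a trial state for the problem labelled $W$.

\subsubsection{The interaction outside the interior subspace}

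Let $\wh V^{\rm in}$ be the sum of the inner monomials of $\wh V$. Let $\wh V^Y$ be $\wick{\wh V^{\rm in}}$ with all legs projected on $Y$, and let $\wh R:=\wick{\wh V^{\rm in}}-\wh V^Y$. We claim that
\begin{equation}\label{eq:R}
|\av{\wh R}_W|+|\omega_W(\wh R)|\lesssim\eta z .
\end{equation}
For $\kappa\in\cI_x$ we have $e_\kappa=Ye_\kappa+Ze_\kappa$, and all three vectors are tame by Lemma~\ref{lem:interior}. We call the corresponding fields full legs, $Y$-legs and $Z$-legs. By~\eqref{eq:U} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:sums}
\sum_m|v_m|\,|Ze_{\kappa_i(m)}|\,|Ze_{\kappa_j(m)}|\le Uz,\qquad
\sum_m|v_m|\,\big|[ZDY]_{\kappa_i(m)\kappa_j(m)}\big|\le Uz .
\end{equation}
For the second sum, we use the singular value decomposition of $ZDY$, which has rank at most $z$ and norm at most $1$.

\medskip\noindent
\emph{Ground states.} In $\wh V^Y$, write each $Y$-leg as a full leg minus a $Z$-leg. Then $\wh R$ is a signed sum of fifteen sums of Wick monomials, each with at least one $Z$-leg and with its other legs full.

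If there are at least two $Z$-legs, we bound two of them by their norms and take a factor $\theta$ from a third leg. By~\eqref{eq:sums}, the contribution is $O(\theta Uz)=O(\eta z)$.

If there is a single $Z$-leg, in position $i$, we expand it in an orthonormal basis $\mathcal B$ of $Z$:
\[
a^\#(Ze_{\kappa_i(m)})=\sum_{y\in\mathcal B}y_{\kappa_i(m)}\,a^\#(y).
\]
For each $y\in\mathcal B$, the second assertion of Proposition~\ref{prop:gs} applies with $\psi=a^\#(y)$, with $f_m=\pm Uy_{\kappa_i(m)}$ for inner $m$, and with $f_m=0$ otherwise. As $\|f\|\le U$, the contribution is again $O(\eta z)$.

\medskip\noindent
\emph{Exchanged states.} In $\wick{\wh V^{\rm in}}$, write each full leg as a $Y$-leg plus a $Z$-leg. Then $\wh R$ consists of the monomials with at least one $Z$-leg. Let $\Phi^Y$ and $\Phi^Z$ be products of $Y$-legs and of $Z$-legs. With the notation of~\eqref{eq:reorder}, Wick's theorem gives
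\[
\wick{\Phi^Y\Phi^Z}=\sum_\pi\pm\prod_{(\phi,\phi')\in\pi}\av{\Omega,\phi\phi'\Omega}\ \ \wick{\Phi^Y_\pi}\ \wick{\Phi^Z_\pi},
\]
where the empty matching is now included. The expectation of each term factorizes by~\eqref{eq:exchange}. Each contraction $\av{\Omega,\phi\phi'\Omega}$ is either $0$ or $\pm[ZDY]_{\lambda\kappa}$, and by Lemma~\ref{lem:interior} and~\eqref{eq:tame},
\[
|[ZDY]_{\lambda\kappa}|\le|ZDYe_\kappa|\,|Ze_\lambda|\lesssim\theta\,|Ze_\lambda| .
\]
So any one $Y$-leg, contracted or not, can contribute a factor $\theta$ while all other legs contribute their norms. The same is true of an uncontracted $Z$-leg.

If there are at least two $Z$-legs, we take the factor $\theta$ from a $Y$-leg, or from a third $Z$-leg when there is no $Y$-leg, and we use the first sum in~\eqref{eq:sums}. If there is a single $Z$-leg, parity forces it to be contracted. The remaining Wick monomial has two $Y$-legs and expectation $O(\theta)$, and we use the second sum in~\eqref{eq:sums}. This proves~\eqref{eq:R}.

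\subsubsection{Exchanging the interiors}

Let $F':=\hHF(D)-\mu$, so that $\|F'-F\|\le\eta$, and let
\[
\wh H^Y:=\wick{\dG(YF'Y)}+\wh V^Y\ \in\CAR(Y).
\]
By~\eqref{eq:support}, $F'Y=YF'Y+ZF'Y$. The monomials of $\wh V$ that are not inner belong to $\CAR(Y^\perp)$, because the vectors of $Y$ vanish on $\partial_x$. For both choices of $W$, \eqref{eq:wickH} therefore gives
\[
\wh H^W=\wh H^Y+\wh H^{W,\perp}+\wh B+\wh R,\qquad\wh B:=\dG(YF'Z+ZF'Y),
\]
with $\wh H^{W,\perp}\in\CAR(Y^\perp)$. By parity, $\omega_W(\wh B)=0$. Since $YF=G\,(G^{-1}F)$ and $\|G^{-1}F\|\le1$, Lemma~\ref{lem:interior} and~\eqref{eq:qG} yield
\[
|\av{\wh B}_W|=2\,\big|\Tr\big(Z(D+q_W)YF'Z\big)\big|\le2z\,\big(\eta+\|ZDG\|+\|q_WG\|\big)\lesssim\eta\Lambda z .
\]
In the variational inequality $\av{\wh H^W}_W\le\omega_W(\wh H^W)$, the contributions of $\wh H^{W,\perp}$ cancel. Using~\eqref{eq:R}, we are left with $\av{\wh H^Y}_W\le\av{\wh H^Y}_{W'}+C\eta\Lambda z$. As this holds for both choices of $W$,
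\begin{equation}\label{eq:HY}
\big|\av{\wh H^Y}_{W_x}-\av{\wh H^Y}_\cH\big|\lesssim\eta\Lambda z .
\end{equation}

\subsubsection{The fragment energy}

Wick ordering each monomial of $\wh H_x$ gives
\[
\wh H_x-\mu\wh N_x=E^0_x+\wick{\dG\big(\tfrac12\{X,F'\}\big)}+\wick{\wh V^{\rm in}}+\wh R_\partial,
\]
where $E^0_x$ is the expectation of the left-hand side in $\Omega$. Only the cut monomials of $\wh V$ contribute to $\wh R_\partial$, and they satisfy $\sum|v_m|\le2Ub_x$. Hence $\wh R_\partial$ is a combination of Wick monomials of degrees two and four in the $a^\#_\kappa$, whose coefficients have absolute values summing to $O(Ub_x)$. As the $e_\kappa$ are tame, $|\av{\wh R_\partial}_W|\lesssim\theta Ub_x=\eta b_x$.

The expectation of the one-body term is
\[
\Tr(XF'q_W)=\Tr(YF'Yq_W)+\Tr(ZF'q_W)+\Tr(q_WYF'Z).
\]
We have $ZFq_W=ZF_Wq_W$, which has norm $O(\eta\Lambda)$ by Proposition~\ref{prop:gs}. We also have $\|q_WYF\|\lesssim\eta\Lambda$ by~\eqref{eq:qG}. The last two traces are therefore $O(\eta\Lambda z)$. Together with~\eqref{eq:R}, this shows that
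\[
\big|\av{\wh H_x-\mu\wh N_x}_W-E^0_x-\av{\wh H^Y}_W\big|\lesssim\eta\Lambda z+\eta b_x
\]
for both choices of $W$. Estimate~\eqref{eq:main} follows from~\eqref{eq:HY} and $z\lesssim\Lambda^2b_x$. \qed

\subsection{Proof of Corollary~\ref{cor:regimes}}

We sum~\eqref{eq:main} over $x$, with $\mu=0$ and the same exact ground state $\Gamma$ for all fragments. The first assertion is the case $\eta=U$.

For the second one, let $\Lambda_0:=\log(e+\|F\|/(\rho U^2))$. For any $\eta\ge\rho U^2$ we have $\Lambda\le\Lambda_0$, and a dyadic decomposition of the spectrum of $|F|$ gives $\chi\lesssim\rho\Lambda$. Thus (H2) holds with $\eta=C\rho U^2\Lambda_0^2$, for a large enough absolute constant $C$. \qed

\subsection{Proof of Proposition~\ref{prop:any}}

Let $\wh H_x^{\rm in}$ and $\wh H_x^{\rm cut}$ be the sums of the inner and cut monomials of $\wh H$. For any state $\Gamma$, let $\omega$ be the product of the restrictions of $\Gamma$ to $\CAR(X_x)$ and of $\Gamma_x$ to $\CAR(X_x^\perp)$. As in~\eqref{eq:exchange}, this is a trial state for the impurity problem. Hence
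\begin{equation}\label{eq:crude}
\Gamma_x(\wh H_x^{\rm in}-\mu\wh N_x)-\Gamma(\wh H_x^{\rm in}-\mu\wh N_x)\le\omega(\wh H_x^{\rm cut})-\Gamma_x(\wh H_x^{\rm cut})\le2\tau_x .
\end{equation}
Take for $\Gamma$ a minimizer in the definition of $E(N)$, and sum over $x$. The terms in $\mu$ cancel. Since $\|\wh H-\sum_x\wh H_x^{\rm in}\|\le\tau$, we obtain
\begin{equation}\label{eq:Ein}
E^{\rm in}:=\sum_x\Gamma_x(\wh H_x^{\rm in})\le E(N)+3\tau .
\end{equation}
The product over $x$ of the restrictions of $\Gamma_x$ to $\CAR(X_x)$ has one-body density matrix $\bigoplus_xP_x$, mean particle number $N$, and energy at most $E^{\rm in}+\tau$. This proves the second statement, and shows that $E(N)\le E^{\rm in}+\tau$. The first statement follows, because $|\ED-E^{\rm in}|\le\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:gap}}

Let $S_x:=\Tr\sqrt{P_x(1-P_x)}$. We first show that
\begin{equation}\label{eq:corr}
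\big|\Gamma_x(\wh V^{\rm in})-\av{\Omega,\wh V^{\rm in}\Omega}\big|\lesssim US_x .
\end{equation}
Let $(y_j)$ be an orthonormal basis of eigenvectors of $P_x$, with eigenvalues $n_j$. Set $d_j:=a(y_j)$ if $n_j\le1/2$, and $d_j:=a^\dagger(y_j)$ otherwise. By self-consistency, $\pi_j:=d_j^\dagger d_j$ has expectation $\min(n_j,1-n_j)$ in both $\Gamma_x$ and $\Omega$. The positive unital maps
\[
\mathcal R_j(\wh B):=(1-\pi_j)\wh B(1-\pi_j)+d_j^\dagger\wh Bd_j
\]
satisfy $\mathcal R_j(\pi_j)=0$ and $\mathcal R_j(\pi_i)=\pi_i$ for $i\ne j$. Moreover,
\[
\mathcal R_j(\wh V^{\rm in})-\wh V^{\rm in}=d_j^\dagger\,[\wh V^{\rm in},d_j]-(1-\pi_j)\,[\wh V^{\rm in},d_j^\dagger]\,d_j .
\]
Both commutators have norm $O(U)$ by the first assertion of Lemma~\ref{lem:cubic}. We now compose either state with the maps $\mathcal R_j$, one after the other. By the Cauchy-Schwarz inequality, the $j$-th step changes the expectation of $\wh V^{\rm in}$ by $O(U\sqrt{n_j(1-n_j)})$. In both cases the final state vanishes on every $\pi_j$, which determines its restriction to $\CAR(X_x)$. This proves~\eqref{eq:corr}.

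The one-body part of $\wh H_x^{\rm in}$ has the same expectation in $\Gamma_x$ and $\Omega$. Using~\eqref{eq:Ein}, we get
\[
\EHF(D)\le E^{\rm in}+\tau+CU\sum_xS_x\le E(N)+4\tau+CU\sum_xS_x .
\]

It remains to bound $S_x$. Write $X=X_x$. Since $XD(1-X)DX=P_x(1-P_x)$, the number $S_x$ is the trace norm of $(1-X)DX$. With $R_s:=(F-is)^{-1}$,
\[
(1-X)DX=-\frac1{2\pi}\int_\R(1-X)R_sX\,ds,\qquad(1-X)R_sX=-(1-X)R_s[F,X]R_s .
\]
The commutator $[F,X]=[\hHF(D),X]$ has rank at most $2b_x$ and norm at most $t_\partial$. Therefore
\[
S_x\le\frac{b_x}\pi\int_\R\min\Big(\frac1{\sqrt{g^2+s^2}},\ \frac{t_\partial}{g^2+s^2}\Big)\,ds\lesssim b_x\log\Big(2+\frac{t_\partial}g\Big),
\]
which concludes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:hubbard}}

In this proof, constants may depend on $d$, and on $\varepsilon_{\rm F}$ if $d=1$. We have $\sum_xb_x\le4dM^d/\ell$ and $\|F\|\le4d$.

\medskip\noindent
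\emph{Weak coupling.} For fixed $\eta$, the number $\chi$ is a Riemann sum, and
\[
\lim_{M\to\infty}\chi=\int_{[-\pi,\pi]^d}\frac1{|2\sum_i\cos k_i+\varepsilon_{\rm F}|+\eta}\,\frac{dk}{(2\pi)^d}\le C\log^2(e+1/\eta).
\]
Indeed, for $d=1$ the density of states is bounded near $\varepsilon_{\rm F}$. For $d=2$ it is at most $C\log(2+1/|\varepsilon|)$, which gives the bound uniformly in $\varepsilon_{\rm F}\in\R$. The case $d\ge3$ follows by integrating over $k_1$ and $k_2$ first.

For $U\le1/2$ and $\eta\ge U^2$, we thus have $\chi\Lambda\le C\log^3(1/U)$ when $M$ is large. So (H2) holds with $\eta=C'U^2\log^3(1/U)$ for a large enough $C'$, and Theorem~\ref{thm:main} gives the first bound.

\medskip\noindent
\emph{Arbitrary coupling.} The operator $\wh H_x^{\rm cut}$ only contains hopping terms, so $\omega(\wh H_x^{\rm cut})=0$ in~\eqref{eq:crude}. If $\Gamma$ is an exact ground state, then~\eqref{eq:crude} also holds with the roles of $\Gamma$ and $\Gamma_x$ exchanged. As $\wh H_x=\wh H_x^{\rm in}+\frac12\wh H_x^{\rm cut}$, we find
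\[
|\Gamma_x(\wh H_x)-\Gamma(\wh H_x)|\le\tfrac32\big(|\Gamma_x(\wh H_x^{\rm cut})|+|\Gamma(\wh H_x^{\rm cut})|\big).
\]
This gives the second bound.

\medskip\noindent
\emph{Strong coupling.} Let $\Psi$ be an exact or impurity ground-state vector, and let $r$ be a lattice point of the fragment. The operators
\[
\wh B=a_{r\uparrow}n_{r\downarrow}\qquad\text{and}\qquad\wh B=a_{r\uparrow}^\dagger(1-n_{r\downarrow})
\]
leave $\cF_{W_x}$ invariant. They lower the on-site energy by $U-\mu_0$ and $\mu_0$ respectively, hence by at least $U/4$. Their commutators with the hopping term are bounded by a constant. Thus
\[
0\le\av{\Psi,\wh B^\dagger[\wh H,\wh B]\Psi}\le-\tfrac U4\|\wh B\Psi\|^2+C\|\wh B\Psi\| .
\]
The two operators $\wh B^\dagger\wh B$ are the projectors onto double occupancy and vacancy at $r$. So $\Psi$ is within distance $C/U$ of the subspace where $r$ is singly occupied. A hopping term with one end at $r$ has zero compression to this subspace. It follows that $|\av{\Psi,\wh H_x^{\rm cut}\Psi}|\le Cb_x/U$, which gives the third bound. \qed

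\appendix

\section{Notation table}\label{sec:notation}

\begin{center}
\begin{tabular}{|c|l|c|}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{See}\\ \hline
$U$&Interaction strength&\eqref{eq:U}\\
$X_x$, $W_x$&Fragment space and impurity space&Sec.~\ref{sec:formalism}\\
$b_x$, $\tau_x$&Number of boundary sites, total cut coupling&Sec.~\ref{sec:formalism}\\
$\wh H_x$&Fragment energy&Sec.~\ref{sec:formalism}\\
$D$, $\Omega$, $F$&Low-level projector, determinant, Hamiltonian&Sec.~\ref{sec:formalism}\\
$c(y)$&Annihilator of an excitation of $\Omega$&Sec.~\ref{sec:formalism}\\
$\eta$, $\Lambda$, $\chi$&Energy scale, its logarithm, local resolvent bound&\eqref{eq:chi}\\
$\theta$, $A_W$, $|\cdot|_*$&$\eta/U$, $\ |WFW|+\eta$, low-energy norm&Sec.~\ref{sec:gs}\\
$Y$, $Z$&Interior of the fragment and its complement&Sec.~\ref{sec:interior}\\ \hline
\end{tabular}
\end{center}

\end{document}
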